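\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newcommand{\congest}{$\mathsf{CONGEST}$}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\Spread}{\mathsf{Spread}}
\newcommand{\Relay}{\mathsf{Relay}}
\newcommand{\Bcast}{\mathsf{Broadcast}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{CONGEST Broadcast and Agreement against Adversarial Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study broadcast and agreement in an $n$-node network of arbitrary, known topology, in which a computationally unbounded adversary controls up to $t$ \emph{nodes}. A broadcast from $s$ needs at least $L$ rounds, where $L$ is the largest distance from $s$ after $2t$ other nodes are deleted. With messages of $O(\log n)$ bits, existing methods are far from this bound. They either use disjoint paths, which can be exponentially longer than $L$, or run for $L^{\Theta(t)}$ rounds.

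We show that on \emph{every} graph, small messages cost only a factor of $\poly(t,\log n)$.
\begin{itemize}
\item Whenever broadcast from $s$ is solvable, it can be solved deterministically in $L\cdot\poly(t,\log n)$ \congest\ rounds, with $n\cdot\poly(t,\log n)$ messages.
\item Whenever Byzantine agreement is solvable, it can be solved deterministically in $D_{2t}\cdot\poly(t,\log n)$ \congest\ rounds, where $D_{2t}$ is the largest diameter after $2t$ nodes are deleted. At least $D_{2t}/2$ rounds are necessary.
\end{itemize}
The algorithms use no cryptography and need only the optimal connectivity $2t+1$. They rest on a system of short routes that few faults cannot damage in many places, and on a median rule that limits the effect of the damaged routes without locating them.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Broadcast and agreement in the presence of Byzantine processors were introduced by Pease, Shostak and Lamport \cite{PSL80}. Dolev \cite{Dolev82} determined the networks on which they are possible: agreement against $t$ faulty nodes can be reached if and only if $n>3t$ and the graph is $(2t+1)$ node-connected. Much less is known about the time these tasks take when links have bounded capacity, as in the \congest\ model \cite{Peleg00}.

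Hitron and Parter \cite{HP21a} took up this question for adversarial \emph{edges}. On graphs of diameter $D$ and optimal edge-connectivity, they broadcast in $\widetilde O(D^2)$ rounds against one edge, and in $(tD\log n)^{O(t)}$ rounds against $t$ edges. An exponential dependence on $t$ also appears in their general compilers \cite{HP21b}. It persists in the compilers of Fischer and Parter \cite{FP23} against mobile adversaries on general graphs, even when the topology is known.

The classical fault is an adversarial \emph{node}. It can control any number of edges, and its removal can increase the diameter by an arbitrary factor. For such faults, Chlebus, Kowalski and Olkowski \cite{CKO20} reach agreement in $t+D_{2t}$ rounds, but with exponentially large messages. They obtain messages of polynomial size only by using authentication. This leaves the following question.

\begin{question}\label{q:main}
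On a given network, how much slower is it to tolerate $t$ adversarial nodes with messages of $O(\log n)$ bits than with messages of unbounded size?
\end{question}

We use the node version of the model of \cite{HP21a}, with one change: as is customary for Byzantine agreement, the nodes know the graph. This setting is also called \emph{supported} \congest.

\begin{mdframed}
\textbf{The model.} The network is a simple undirected graph $G=(V,E)$ with $n$ nodes. All nodes know $G$ and a bound $t$ with $1\le t<n$. In each synchronous round, every edge carries $O(\log n)$ bits in each direction. Local computation is free. An unknown set $F$ of at most $t$ nodes is \emph{faulty}, and the other nodes are \emph{honest}. The messages of the faulty nodes are chosen by a computationally unbounded adversary that sees the entire state of the network.
\end{mdframed}

\begin{mdframed}
\textbf{The tasks.} In \emph{broadcast}, a known honest source $s$ holds a bit $m_0$, and all honest nodes must output $m_0$. In \emph{agreement}, every node holds an input bit. All honest nodes must output the same bit, and if their inputs are all equal, they must output that input.
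\end{mdframed}

The relevant distance parameters are
\[
L(s)=\max\bigl\{\dist_{G\setminus Z}(s,v)\;:\;Z\subseteq V\setminus\{s\},\ |Z|\le 2t,\ v\notin Z\bigr\},
\qquad D_{2t}=\max_{s\in V}L(s).
\]
They are finite when $G$ is $(2t+1)$ node-connected. We write $L$ for $L(s)$ when the source is clear.

We are aware of two earlier methods that apply to general graphs with small messages. The first sends the bit along $2t+1$ disjoint paths to each receiver \cite{Dolev82}. Such paths may have length $n^{1/2-o(1)}$ even when $t$ and $L$ are $O(\log n)$ (Observation~\ref{obs:example}). The second is the method of \cite{HP21a}, which floods the bit over a \emph{covering family} of subgraphs \cite{WY13,DK11,KP21}. Some subgraph must keep a whole path of length $L$ while avoiding $2t$ given faults, so adapting the method to nodes gives $(tL\log n)^{O(t)}$ rounds.

\paragraph{Our approach in a nutshell.}
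Suppose first that we are given a connected set $S$ of honest nodes that contains $s$. Flooding inside $S$ is safe, but it may be slow, because short paths leave $S$. We give each $x\in S$ two sources of information. One is a \emph{parent}, a neighbor that is closer to $s$ inside $S$. The other is a \emph{jump}, which consists of $2t+1$ routes of length $O(L)$ from other nodes of $S$.

The routes of a jump cannot be disjoint in general. Instead, each route has one special node, its \emph{pivot}, and different routes of a jump have different pivots. A node may be a pivot in any number of jumps, since it is outvoted in each of them. In any other role, it takes part in only a few jumps. As a result, all but $\poly(t,\log n)$ of the jumps have a majority of fault-free routes.

Nobody knows which jumps are the exceptions, and one exception can mislead most of the network. We therefore let each node keep an integer in place of a bit. The node adopts the median delivered by its jump, but it may differ from its parent by at most $1$. When we trace a value back through the execution, we meet each exception at most once, and it costs one unit. The source starts with more units than there are exceptions.

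Finally, no such set $S$ is given. We produce a small collection of candidates using element-connectivity and covering families. Our families only have to keep \emph{one} object while avoiding $t$ others, so their size is polynomial in $t$.

\subsection*{Our Results}

We answer Question~\ref{q:main} up to a factor of $\poly(t,\log n)$.

\begin{mdframed}
\begin{theorem}[Broadcast against $t$ Adversarial Nodes]\label{thm:broadcast}
For every graph $G$ and every source $s$ with $L=L(s)<\infty$, there is a deterministic broadcast algorithm against $t$ adversarial nodes that runs in
\[
O\bigl(L\cdot t^5\log^4 n+t^{12}\log^{10}n\bigr)
\]
rounds. The honest nodes send $n\cdot\poly(t,\log n)$ messages in total.
\end{theorem}
\end{mdframed}

\begin{mdframed}
\begin{theorem}[Byzantine Agreement]\label{thm:agreement}
For every $(2t+1)$ node-connected graph with $n>3t$ nodes, there is a deterministic agreement algorithm against $t$ adversarial nodes that runs in
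\[
O\bigl(D_{2t}\cdot t^6\log^4 n+t^{15}\log^{10}n\bigr)
\]
rounds. The honest nodes send $n\cdot\poly(t,\log n)$ messages in total.
\end{theorem}
\end{mdframed}

\paragraph{Optimality on every graph.}
Standard indistinguishability arguments give the following lower bounds, which hold for each individual graph.

\begin{observation}\label{obs:lower}
Even with messages of unbounded size, every deterministic algorithm for broadcast from $s$ needs at least $L(s)$ rounds, and every deterministic algorithm for agreement needs at least $D_{2t}/2$ rounds.
\end{observation}

In particular, broadcast is impossible when $L(s)=\infty$, so Theorem~\ref{thm:broadcast} covers every solvable instance. Deterministic agreement also needs $t+1$ rounds \cite{FL82}. Hence the running time in Theorem~\ref{thm:agreement} is polynomial in $\log n$ and in the best time achievable on the same graph with unbounded messages.

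\paragraph{Beyond disjoint paths.}
The next example is in the spirit of the constructions for edge-disjoint paths in \cite{CPT20,HP21b}.

\begin{observation}\label{obs:example}
For every $t$ there is a graph with $n=\Theta(t2^t)$ nodes and two nodes $s,v$ such that $L(s)=O(t)$, and any $t+1$ internally disjoint $s$-$v$ paths include one of length at least $2^{(t-3)/2}$.
\end{observation}

On these graphs, routing along disjoint paths takes at least $n^{1/2-o(1)}$ rounds, and the covering family bound is superpolynomial in $n$. Theorem~\ref{thm:broadcast} gives $\poly(\log n)$ rounds.

\paragraph{Scope.}
The algorithms of \cite{HP21a} need no knowledge of the topology, whereas ours use it to fix a communication schedule. A one-time fault-free preprocessing step would serve equally well. We do not know whether Theorem~\ref{thm:broadcast} holds without either assumption. We have not tried to minimize the exponents.

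\paragraph{Borrowed ideas.}
Our covering families are Kautz--Singleton codes \cite{KS64}, used for the same purpose as the sampling in \cite{HP21a}. Passing from node-connectivity to element-connectivity by sampling terminals, and removing terminals level by level, are ideas from network design \cite{CK08,CK09,CK09r}. The rule that connects our routes resembles the greedy algorithm for online Steiner trees \cite{IW91}. Discarding extreme values is classical in approximate agreement \cite{DLPSW86}. Our backward analysis was suggested by the game view of formulas that resist short-circuit errors \cite{KLR12}. To our knowledge, the jump systems and the update rule of Section~\ref{sec:reliable} are new.

\paragraph{Road Map.}
Section~\ref{sec:reliable} gives a fast broadcast algorithm for a set of nodes that is promised to be honest. Section~\ref{sec:general} removes the promise and proves Theorem~\ref{thm:broadcast}. Section~\ref{sec:agreement} proves Theorem~\ref{thm:agreement}. Observations~\ref{obs:lower} and~\ref{obs:example} are proved in Appendix~\ref{app:missing}.

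\paragraph{Preliminaries.}
Throughout, $k=2t+1$ and $h=\lceil(2k+1)\ln n\rceil=O(t\log n)$. In Sections~\ref{sec:reliable} and~\ref{sec:general} we fix a source $s$ with $L=L(s)<\infty$, so that $1\le L<n$.

Our algorithms are sequences of \emph{phases}. A phase is specified in advance by a collection of simple paths, and it sends one packet of $O(\log n)$ bits along each path. Its \emph{dilation} is the maximum length of a path. Its \emph{congestion} is the maximum number of paths that use one edge.

\begin{fact}[\cite{LMR94}]\label{fc:schedule}
A phase with dilation $d$ and congestion $C$ has a schedule of $O(d+C)$ rounds in which each edge carries at most one packet per round.
\end{fact}

All nodes compute the same schedule from $G$. A packet is identified by its edge and round, and a missing or malformed packet is read as $0$. Thus faulty nodes cannot delay a phase, and they can change a packet only if they lie on its path. Phases that run in parallel form a single phase whose congestion is at most the sum of their congestions.

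\begin{fact}[Covering Family, \cite{KS64}]\label{fc:cover}
There is an integer $q=O(t\log n)$ with the following property. Every set $X$ of size at most $n$ has subsets $X_1,\ldots,X_{q^2}$ such that each $x\in X$ lies in exactly $q$ of them. Moreover, for every $Y\subseteq X\setminus\{x\}$ with $|Y|\le t$, more than $q/2$ of these $q$ subsets are disjoint from $Y$.
\end{fact}
\begin{proof}
Let $d=\lceil\log_2 n\rceil$, and let $q$ be a prime with $2td<q\le4td$. Assign distinct polynomials $g_x$ of degree less than $d$ over $\mathbb F_q$ to the elements $x\in X$. Take the subsets $\{x:g_x(a)=b\}$ for $a,b\in\mathbb F_q$. Two distinct elements share at most $d-1$ subsets, and $t(d-1)<q/2$.
\end{proof}

\begin{observation}[Thinning]\label{obs:thin}
Let $s\in U\subseteq V$, and let each $u\in U\setminus\{s\}$ name at most $k$ other nodes of $U$. Then there is a set $I\subseteq U\setminus\{s\}$ with $|I|\ge(|U|-1)/(2k+1)$ in which no node names another. Removing such a set $h$ times, with a new naming each time, reduces $U$ to $\{s\}$.
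\end{observation}
\begin{proof}
Join two nodes of $U\setminus\{s\}$ if one names the other. Every subgraph of this graph has average degree at most $2k$, so the graph is $(2k+1)$-colorable. Let $I$ be a largest color class. The second statement holds because $(n-1)\bigl(1-\frac1{2k+1}\bigr)^h<1$.
\end{proof}

\section{Broadcast to an Honest Set}\label{sec:reliable}

In this section we prove the following theorem. The running time does not depend on distances inside $S$, although the nodes outside $S$ are not trusted.

\begin{theorem}\label{thm:spread}
Let $s\in R\subseteq S\subseteq V$, and suppose that every connected component of $G[S]$ contains a node of $R$. There is a deterministic algorithm $\Spread(S,R)$ with the following guarantee. If $S\cap F=\emptyset$ and all nodes of $R$ start with the same bit, then all nodes of $S$ output that bit.

The algorithm has $T=O(t^4\log^3n)$ phases, where $T$ depends only on $t$ and $n$. Each phase has dilation at most $3L$ and congestion $O(t^3\log^2n)$, and it sends $O(nt^3\log^2n)$ messages.
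\end{theorem}

\subsection{Jump Systems}\label{sec:jumps}

\begin{definition}[Jump System]
Let $U\subseteq V$ have a linear order $\prec$ whose first element is $s$. A \emph{jump system} for $U$ assigns to every $u\in U\setminus\{s\}$ a list of $k$ simple paths in $G$, called the \emph{routes} of $u$. Each route leads to $u$ from a node of $U$ that precedes $u$, called its \emph{origin}. Each route is also labeled by a node of $G$, called its \emph{pivot}.

The \emph{load} of a node $y\in V$ is the number of nodes $u\in U$ having a route that contains $y$ and whose pivot is not $y$.
\end{definition}

Set $\lambda=2(\lfloor\log_2n\rfloor+1)$ and $c=2+2k(2\lambda+1)=O(t\log n)$.

\begin{lemma}\label{lem:jumps}
Every ordered set $U\subseteq V$ whose first element is $s$ has a jump system in which:
\begin{itemize}
\item[(J1)] every route has length at most $3L$;
\item[(J2)] for each $u$, the $k$ pivots of its routes are either distinct or all equal to $s$;
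\item[(J3)] every node of $G$ has load at most $c$.
\end{itemize}
\end{lemma}

\paragraph{The construction (Proof of Lemma~\ref{lem:jumps}).}
We process the nodes of $U\setminus\{s\}$ in the order $\prec$. We maintain a set of \emph{marked} nodes of $G$, which is initially $\{s\}$. Processing $u$ has three steps.

\paragraph{Step 1: Spokes.}
Call a simple path that starts at $u$ \emph{fresh} if its length is between $1$ and $L$, its last node is marked, and its internal nodes are unmarked. The node $u$ itself may or may not be marked.

\begin{claim}\label{clm:spokes}
Either some fresh path ends at $s$, or there are $k$ fresh paths with distinct last nodes.
\end{claim}
\begin{proof}
Let $Z$ be the set of last nodes of fresh paths, and note that $u\notin Z$. Suppose that $s\notin Z$ and $|Z|\le2t$. By the definition of $L$, the graph $G\setminus Z$ contains a $u$-$s$ path of length at most $L$. Since $s$ is marked, we can cut this path at its first marked node after $u$. This gives a fresh path that ends outside $Z$, a contradiction.
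\end{proof}

If some fresh path ends at $s$, we take $k$ copies of it. Otherwise we take $k$ fresh paths with distinct last nodes. These $k$ paths are the \emph{spokes} of $u$, and $u$ is their \emph{owner}. They may overlap each other. The last node of a spoke is its \emph{pivot}, and its other nodes form its \emph{body}.

\paragraph{Step 2: Routes.}
Step 3 gives every marked node other than $s$ a \emph{home}, which is a spoke that contains it in its body. Consider a spoke $H$ whose owner $w$ was processed before $u$. The \emph{ports} of $H$ are:
\begin{itemize}
\item its first node $w$, whose \emph{exit} is the path consisting of $w$ alone;
\item every node $z'\ne w$ that has home $H$ and is the pivot of a spoke of a node processed before $u$. Its \emph{exit} is the most recently created such spoke.
\end{itemize}
A port remains a port forever, although its exit may change. All ports of $H$ lie in the body of $H$. Every exit connects its port to a node of $U$ that precedes $u$.

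Each spoke $Q$ of $u$ yields one route, whose pivot is the pivot $z$ of $Q$. If $z=s$, the route is $Q$, with origin $s$. Otherwise, let $H$ be the home of $z$, and let $z'$ be a port of $H$ nearest to $z$ along $H$. Consider the walk that
\begin{enumerate}
\item follows $Q$ from $u$ to $z$,
\item follows $H$ from $z$ to $z'$ (the \emph{middle part}), and
\item follows the exit of $z'$ to its other end.
\end{enumerate}
The route is obtained by removing cycles from this walk and reversing its direction.

\paragraph{Step 3: Marking.}
We mark all nodes on the spokes of $u$. The home of a newly marked node is any one spoke of $u$ that contains it. The pivots were marked earlier, so a newly marked node lies in the body of its home.

\paragraph{Analysis.}
Properties (J1) and (J2) are immediate. We prove (J3) by bounding the use of each of the three parts of a walk.

\begin{claim}\label{clm:body}
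Every node $y$ lies in the bodies of spokes of at most two owners, and hence in the bodies of at most $2k$ spokes.
\end{claim}
\begin{proof}
One possible owner is $y$ itself. For any other owner $u$, the node $y$ is internal to a fresh path. It was therefore unmarked before $u$ was processed and marked afterwards, which happens for at most one $u$.
\end{proof}

Let $y$ be in the body of a spoke $H$. We say that $u$ \emph{sweeps} $(H,y)$ if some spoke of $u$ has a pivot $z\ne y$ with home $H$, and the corresponding middle part contains $y$.

\begin{claim}\label{clm:sweep}
At most $\lambda$ nodes sweep $(H,y)$.
\end{claim}
\begin{proof}
Identify the nodes of $H$ with their positions along $H$. Consider the nodes that sweep $(H,y)$ with a pivot $z>y$. For each of them, fix one such pivot and call $\delta=z-y$ its offset.

Suppose that $u_0\prec u$ are two of these nodes, with offsets $\delta_0$ and $\delta$. When $u$ is processed, $y+\delta_0$ is a port of $H$. The port nearest to $y+\delta$ is at a position at most $y$, because the middle part contains $y$. So every port is at distance at least $\delta$ from $y+\delta$, which gives $|\delta_0-\delta|\ge\delta$. As $\delta_0>0$, it follows that $\delta_0\ge2\delta$.

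The offsets are integers in $[1,n]$, so there are at most $\lfloor\log_2n\rfloor+1$ such nodes. The same argument applies to pivots $z<y$.
\end{proof}

\begin{claim}\label{clm:exit}
Every spoke $Q'$ is used as an exit by at most $\lambda+1$ nodes.
\end{claim}
\begin{proof}
The spoke $Q'$ can only be the exit of its own pivot $z'$. Let $H$ be the home of $z'$, and suppose that $u$ uses $Q'$ for a spoke with pivot $z$. If $z\ne z'$, then $u$ sweeps $(H,z')$, and Claim~\ref{clm:sweep} allows at most $\lambda$ such nodes. If $z=z'$, then a spoke of $u$ permanently replaces $Q'$ as the exit of $z'$, so this happens for at most one $u$.
\end{proof}

Now suppose that $y$ lies on a route of $u$ and is not its pivot. The port $z'$ belongs to the middle part, so one of the following holds.
\begin{itemize}
\item The node $y$ is in the body of a spoke of $u$. By Claim~\ref{clm:body}, this accounts for at most $2$ nodes $u$.
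\item The node $y$ is in the middle part. Then $u$ sweeps $(H,y)$ for some spoke $H$ whose body contains $y$. By Claims~\ref{clm:body} and~\ref{clm:sweep}, this accounts for at most $2k\lambda$ nodes.
\item The node $y$ is in the body of a spoke that $u$ uses as an exit. By Claims~\ref{clm:body} and~\ref{clm:exit}, this accounts for at most $2k(\lambda+1)$ nodes.
\end{itemize}
The total is $c$. This proves (J3) and completes the proof of Lemma~\ref{lem:jumps}.\qed

\subsection{Broadcast with Jumps and Parents}\label{sec:spread}

We now prove Theorem~\ref{thm:spread}. The nodes first compute the following structure locally.

\paragraph{Parents and levels.}
Order $S$ by distance from $R$ in $G[S]$, breaking ties so that $s$ comes first. Every $x\in S\setminus R$ has a neighbor $p(x)\in S$ with $p(x)\prec x$. Fix one and call it the \emph{parent} of $x$.

Let $U_0=S$. For $i=0,\ldots,h-1$, apply Lemma~\ref{lem:jumps} to $U_i$ with the order $\prec$, and let each node name the origins of its routes. Let $I_i$ be the set given by Observation~\ref{obs:thin}, and put $U_{i+1}=U_i\setminus I_i$. The nodes of $I_i$ get \emph{level} $i$ and keep their routes from this jump system. The other routes of this system are discarded. We end with $U_h=\{s\}$, and $s$ gets level $h$.

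Every $x\in S\setminus\{s\}$ now has $k$ routes. \emph{Each of their origins precedes $x$ and has a higher level than $x$.} Set
\[
f=tch,\qquad B=f+1,\qquad T=(2f+1)(h+1).
\]

\paragraph{Algorithm $\Spread(S,R)$.}
Every $x\in S$ holds an integer $a_r(x)$ after phase $r$. A node of $R$ holds the constant value $B$ if its bit is $1$, and $-B$ if its bit is $0$. A node of $S\setminus R$ starts with $a_0(x)=0$.

In phase $r=1,\ldots,T$, every $x\in S\setminus R$ is sent the value $a_{r-1}(p(x))$ by its parent. Along each of its routes, it is sent the value $a_{r-1}$ of the origin. Let $J_r(x)$ be the median of the $k$ values that arrive on the routes. The node sets
\begin{equation}\label{eq:rule}
a_r(x)=\med\bigl\{\,a_{r-1}(p(x))-1,\ \ J_r(x),\ \ a_{r-1}(p(x))+1\,\bigr\}.
\end{equation}
At the end, $x$ outputs $1$ if $a_T(x)>0$, and $0$ otherwise.

All values are truncated to $[-B-T,B+T]$, so they take $O(\log n)$ bits. If $S\cap F=\emptyset$, then \eqref{eq:rule} gives $|a_r(x)|\le B+r$, and the values held in $S$ are never truncated.

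\paragraph{Correctness.}
Assume that $S\cap F=\emptyset$ and that the nodes of $R$ hold the bit $1$. We show that $a_T(x)\ge1$ for all $x\in S$. By symmetry, the bit $0$ gives $a_T(x)\le-1$.

Call $x\in S\setminus\{s\}$ \emph{exposed} if one of its routes contains a faulty node other than the pivot of that route. By (J3), each faulty node exposes at most $c$ nodes in each level. Hence at most $f=tch$ nodes are exposed.

\begin{claim}\label{clm:step}
For every $x\in S\setminus R$ and $1\le r\le T$, at least one of the following holds:
\begin{itemize}
\item \emph{(loss)} $x$ is exposed and $a_r(x)\ge a_{r-1}(p(x))-1$;
\item \emph{(gain)} $a_r(x)\ge a_{r-1}(p(x))+1$;
\item \emph{(jump)} $a_r(x)\ge a_{r-1}(y)$, where $y$ is the origin of a route of $x$.
\end{itemize}
\end{claim}
\begin{proof}
The parent is honest, so its value arrives unchanged. If $x$ is exposed, \eqref{eq:rule} gives the first case.

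Suppose that $x$ is not exposed. Then a route of $x$ contains a faulty node only if its pivot is faulty. By (J2), and since $s$ is honest, at least $t+1$ of the $2t+1$ routes are fault-free. The median $J_r(x)$ is at least the smallest value sent on a fault-free route. So $J_r(x)\ge a_{r-1}(y)$ for some origin $y$. Finally, \eqref{eq:rule} gives $a_r(x)\ge\min\{J_r(x),\,a_{r-1}(p(x))+1\}$, which yields the second or the third case.
\end{proof}

\begin{claim}\label{clm:positive}
Every $x\in S$ satisfies $a_T(x)\ge1$.
\end{claim}
\begin{proof}
We trace the value backwards in time, starting at $x_0=x$. While $j<T$ and $x_j\notin R$, apply Claim~\ref{clm:step} to $x_j$ with $r=T-j$, and choose a case that holds. Let $x_{j+1}=p(x_j)$ for a loss or a gain, and let $x_{j+1}=y$ for a jump. Suppose that the trace stops at $x_\tau$ after $g$ gains and $\ell$ losses. Adding the inequalities gives
\[
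a_T(x)\ \ge\ a_{T-\tau}(x_\tau)+g-\ell .
\]
Every step moves to an earlier node in the order $\prec$. So no node is visited twice, and $\ell\le f$.

If $x_\tau\in R$, then $a_T(x)\ge B-f=1$.

Otherwise $\tau=T$ and $a_0(x_\tau)=0$. A jump increases the level, so there are at most $h$ consecutive jumps. If $g+\ell\le2f$, the trace would have at most $2f+(2f+1)h<T$ steps. Hence $g+\ell\ge2f+1$, and $a_T(x)\ge g-\ell\ge2f+1-2\ell\ge1$.
\end{proof}

\paragraph{Complexity.}
We have $f=O(t^3\log^2n)$ and $T=O(t^4\log^3n)$. The dilation is at most $3L$ by (J1). By (J3), each node lies on at most $ckh$ routes of which it is not the pivot. Every edge of a route has an endpoint other than the pivot, so the congestion is at most $2ckh+1=O(t^3\log^2n)$. The length of a route is at most the number of its nodes other than the pivot, so a phase sends at most $nckh+n$ messages. Theorem~\ref{thm:spread} follows.

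\section{Broadcast against $t$ Adversarial Nodes}\label{sec:general}

We now remove the promise of an honest connected set, in two steps. In Section~\ref{sec:terminals} we are promised only an honest set of \emph{terminals}, which need not be connected. In Section~\ref{sec:nopromise} nothing is promised.

\subsection{Broadcast to Honest Terminals}\label{sec:terminals}

\begin{lemma}\label{lem:relay}
Let $A\subseteq V$ contain $s$ and no neighbor of $s$. There is a deterministic algorithm $\Relay(A)$ such that if $A\cap F=\emptyset$, then all nodes of $A$ output $m_0$. It has $h(T+1)$ phases. Each phase has dilation at most $3L$ and congestion $O(q^2t^3\log^2n)$, and it sends $O(q^2nt^3\log^2n)$ messages.
\end{lemma}

Call the nodes of $A$ terminals. The \emph{element-connectivity} of two terminals is the maximum number of paths between them that pairwise share no edge and no non-terminal. We use the Reduction Lemma of Chekuri and Korula, which extends a theorem of Hind and Oellermann \cite{HO96}.

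\begin{fact}[\cite{CK09r}]\label{fc:reduction}
Let $e$ be an edge between two non-terminals of an undirected graph. Either deleting $e$ preserves the element-connectivity of all pairs of terminals, or contracting $e$ does.
\end{fact}

\begin{claim}\label{clm:links}
Let $A$ be as in Lemma~\ref{lem:relay}. There is a family of pairwise disjoint subsets of $V\setminus A$, called \emph{links}, each inducing a connected subgraph, with the following property. Every $u\in A\setminus\{s\}$ that has no neighbor in $A$ is adjacent to $k$ links, each of which is also adjacent to a terminal other than $u$.
\end{claim}
\begin{proof}
A terminal $u\ne s$ is not adjacent to $s$. Since $L<\infty$, no $2t$ other nodes separate it from $s$. By Menger's theorem, the element-connectivity of $u$ and $s$ is at least $k$.

Apply Fact~\ref{fc:reduction} until no two non-terminals are adjacent. Each non-terminal of the resulting minor is the contraction of a connected subset of $V\setminus A$. These subsets are pairwise disjoint, and we take them as the links.

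Suppose that $u$ has no neighbor in $A$. The same is then true in the minor, which still has $k$ paths from $u$ to $s$ that share no non-terminal. The second nodes of these paths are $k$ distinct non-terminals, and their third nodes are terminals other than $u$.
\end{proof}

\paragraph{Removing terminals.}
Let $A_0=A$. For $i=0,\ldots,h-1$, apply Claim~\ref{clm:links} to $A_i$. Each $u\in A_i\setminus\{s\}$ names nodes of $A_i$ as follows. If $u$ has a neighbor in $A_i$, it names one such neighbor. Otherwise, it selects $k$ links as in the claim, and for each of them it names another adjacent terminal.

Let $K_i$ be the set given by Observation~\ref{obs:thin}, and put $A_{i+1}=A_i\setminus K_i$. Then $A_h=\{s\}$, and all nodes named by members of $K_i$ lie in $A_{i+1}$. Let $\mathcal W_i$ be the set of links selected by members of $K_i$. Each link in $\mathcal W_i$ is adjacent to a node of $A_{i+1}$.

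\paragraph{Algorithm $\Relay(A)$.}
The algorithm runs stages $i=h-1,\ldots,0$. At the start of stage $i$, every node of $A_{i+1}$ holds a bit; initially $s$ holds $m_0$. Let $\mathcal X_1,\ldots,\mathcal X_{q^2}$ be the subsets of $\mathcal W_i$ given by Fact~\ref{fc:cover}, and let
\[
S_j=A_{i+1}\cup\bigcup_{W\in\mathcal X_j}W .
\]
Every component of $G[S_j]$ contains a node of $A_{i+1}$. The stage has two steps.
\begin{enumerate}
\item Run $\Spread(S_j,A_{i+1})$ for all $j$ in parallel. Each node of a link $W\in\mathcal W_i$ takes the majority of its outputs in the $q$ executions with $W\in\mathcal X_j$.
\item If $u\in K_i$ named a neighbor, it copies the bit of that neighbor. Otherwise, $u$ receives the result of Step 1 from one fixed neighbor in each of its $k$ links, and takes the majority.
\end{enumerate}
The output of a terminal is the bit that it holds at the end.

\paragraph{Correctness (Proof of Lemma~\ref{lem:relay}).}
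Assume that $A\cap F=\emptyset$, and, by induction, that all nodes of $A_{i+1}$ hold $m_0$ when stage $i$ begins. Call a link of $\mathcal W_i$ \emph{bad} if it contains a faulty node. The links are disjoint, so at most $t$ are bad.

Let $W$ be a link that is not bad. By Fact~\ref{fc:cover}, more than $q/2$ of the sets $\mathcal X_j$ that contain $W$ contain no bad link. For each such $j$ we have $S_j\cap F=\emptyset$, so all nodes of $W$ output $m_0$ in that execution by Theorem~\ref{thm:spread}. Thus all nodes of $W$ obtain $m_0$ in Step 1.

A node $u\in K_i$ either copies $m_0$ from an honest neighbor in $A_{i+1}$, or receives $m_0$ from at least $t+1$ of its $2t+1$ links. Hence all nodes of $A_i$ hold $m_0$ after the stage.

Each stage consists of $T$ phases for $q^2$ parallel executions of $\Spread$, and one more phase for Step 2. The stated bounds follow from Theorem~\ref{thm:spread}.\qed

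\subsection{Broadcast without Honest Terminals}\label{sec:nopromise}

\paragraph{Algorithm $\Bcast$ (Proof of Theorem~\ref{thm:broadcast}).}
The source sends $m_0$ to its neighbors, and they output it. Let $X$ be the set of all nodes other than $s$ and its neighbors, and let $X_1,\ldots,X_{q^2}$ be the subsets given by Fact~\ref{fc:cover}. The nodes run $\Relay(X_j\cup\{s\})$ for all $j$ in parallel. Each $v\in X$ outputs the majority of its outputs in the $q$ executions with $v\in X_j$.

\paragraph{Correctness.}
Let $v\in X$ be honest. By Fact~\ref{fc:cover} with $Y=F\cap X$, more than $q/2$ of the sets $X_j$ that contain $v$ avoid $F$. By Lemma~\ref{lem:relay}, $v$ outputs $m_0$ in each of the corresponding executions. The remaining executions follow the same fixed schedule and use their own packets, so they cannot interfere. Therefore $v$ outputs $m_0$.

\paragraph{Round complexity.}
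There are $h(T+1)+1=O(t^5\log^4n)$ phases. Each has dilation at most $3L$ and congestion $O(q^4t^3\log^2n)=O(t^7\log^6n)$. By Fact~\ref{fc:schedule}, the number of rounds is
\[
O(t^5\log^4n)\cdot O(L+t^7\log^6n)=O\bigl(Lt^5\log^4n+t^{12}\log^{10}n\bigr).
\]
Each phase sends $O(nt^7\log^6n)$ messages, for a total of $O(nt^{12}\log^{10}n)$. This proves Theorem~\ref{thm:broadcast}.\qed

\paragraph{Remark.}
Running $b$ broadcasts in parallel, possibly from different sources, multiplies the congestion by at most $b$ and does not change the number of phases. The round complexity becomes $O(Lt^5\log^4n+bt^{12}\log^{10}n)$, where $L$ is the largest value of $L(s)$ among the sources. This also handles messages of $b$ bits. If a source is faulty, its execution still ends on time, with arbitrary outputs.

\section{Byzantine Agreement}\label{sec:agreement}

Theorem~\ref{thm:agreement} follows from the usual reduction to a small committee. We use the phase king protocol for complete networks.

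\begin{fact}[\cite{BGP89}]\label{fc:king}
On a complete network of $3t+1$ nodes, there is a deterministic agreement algorithm against $t$ adversarial nodes that runs in $O(t)$ rounds with messages of $O(1)$ bits.
\end{fact}

\paragraph{The algorithm (Proof of Theorem~\ref{thm:agreement}).}
Fix a committee of $3t+1$ nodes. Its members simulate the algorithm of Fact~\ref{fc:king} on their own inputs. To simulate one round, every bit that a member sends to another member is transmitted by a separate execution of $\Bcast$, and these $O(t^2)$ executions run in parallel. When the simulation ends, every member broadcasts its decision. Every node of $G$ outputs the majority of the $3t+1$ bits that it obtains.

\paragraph{Correctness.}
Every source $s$ satisfies $L(s)\le D_{2t}<\infty$. By Theorem~\ref{thm:broadcast}, all messages between honest members are delivered correctly. A message from a faulty member may be arbitrary, which Fact~\ref{fc:king} allows. So the honest members decide on a common bit, and this bit is their input if their inputs are all equal. There are at least $2t+1$ honest members, and every honest node receives their decisions correctly. Hence every honest node outputs this bit.

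\paragraph{Round complexity.}
There are $O(t)$ batches of $O(t^2)$ parallel broadcasts. By the remark in Section~\ref{sec:nopromise}, they take $O(D_{2t}t^6\log^4n+t^{15}\log^{10}n)$ rounds. The $O(t^3)$ broadcasts send $n\cdot\poly(t,\log n)$ messages in total.\qed

\medskip
The same bound holds for broadcast from a source that may itself be faulty, where the honest nodes must output a common bit in every case. It suffices to run $\Bcast$ and then run agreement on its outputs.

\appendix
\section{Missing Proofs of Section~\ref{sec:intro}}\label{app:missing}

\begin{proof}[Proof of Observation~\ref{obs:lower}]
In both parts, we split a set $Z$ of at most $2t$ nodes into two sets $X,Y$ of size at most $t$. Distances are measured in $G\setminus Z$. The executions in each part are defined together, round by round.

\emph{Broadcast.} Let $Z$ and $v$ attain $L(s)$. In execution $E_0$, the source holds $0$ and $Y$ is faulty. In execution $E_1$, the source holds $1$ and $X$ is faulty. In each execution, the faulty nodes send what they send in the other execution, where they are honest. By induction on $r$, every node outside $Z$ at distance more than $r$ from $s$ has the same state after $r$ rounds in both executions. So $v$ cannot output correctly in both within fewer than $L(s)$ rounds.

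\emph{Agreement.} Let $u,v\notin Z$ be at distance $D_{2t}$, and suppose that the algorithm always ends within $r<D_{2t}/2$ rounds. Let $N_u$ be the ball of radius $r$ around $u$. It is disjoint from the ball of radius $r$ around $v$.

In execution $E$, the set $Y$ is faulty, the nodes of $N_u$ have input $0$, and all other nodes have input $1$. For $b\in\{0,1\}$, in execution $E_b$ all inputs are $b$, and $X$ is faulty and sends what it sends in $E$. In $E$, the nodes of $Y$ send to $N_u$ what they send in $E_0$, and to all other nodes what they send in $E_1$.

By induction on $j$, every node within distance $r-j$ of $u$ has the same state after $j$ rounds in $E$ and in $E_0$. The same holds for $v$ with $E$ and $E_1$. So in $E$, the honest nodes $u$ and $v$ output $0$ and $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:example}]
Let $N=2^t$. Take cliques $C_0,\ldots,C_N$ of size $2t+1$, with all edges between consecutive cliques. For each dyadic interval $[a,b]\subseteq[0,N]$ with $b-a\ge2$, add a node adjacent to all of $C_a\cup C_b$, and call $b-a$ its \emph{span}. Let $s\in C_0$ and $v\in C_N$.

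Delete at most $2t$ nodes other than $s$. Every clique keeps a node. An interval $[0,i]$ can be split into at most $t$ dyadic intervals. Repeatedly replace an interval whose node was deleted by its two halves. This ends with at most $3t$ intervals, each of which can be crossed in at most two steps. Every added node is adjacent to a whole clique, so $L(s)\le6t+1$.

Now consider $t+1$ internally disjoint $s$-$v$ paths of length at most $\ell$. If $\ell\ge N/2$, the claimed bound holds, so assume $\ell<N/2$. Call an added node \emph{long} if its span is at least $N/(2\ell)$. On each path, clique edges and added nodes that are not long advance the clique index by at most $N/2$ in total. So the long nodes on each path have total span at least $N/2$.

The long nodes have at most $\log_2(2\ell)+1$ different spans, and the nodes of any one span have total span $N$. Since the paths are disjoint, $(t+1)/2\le\log_2\ell+2$. Therefore $\ell\ge2^{(t-3)/2}$.
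\end{proof}

\end{document}
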